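\documentclass{article}
\usepackage[a4paper,hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage{mathtools}
\usepackage{amsthm,amssymb}
\usepackage{mathrsfs}

\newcommand{\E}{\mathop{{}\mathbb{E}}\nolimits}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{coroll}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\DeclarePairedDelimiterX\ip[2]{\langle}{\rangle}{#1,#2}

\begin{document}

\title{A short proof of absolute continuity for reaction-diffusion
  equations with multiplicative noise}
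\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of a theorem of Marinelli and Quer-Sardanyons:
  the solution to a stochastic reaction-diffusion equation on a smooth
  bounded domain, with non-degenerate multiplicative noise, has an
  absolutely continuous law at a fixed point in time and space.
  Malliavin calculus and stochastic integration in Banach spaces are
  replaced by the It\^o isometry and a comparison with conditionally
  Gaussian random variables, in the manner of Fournier and Printems.
  The proof needs no moment or H\"older estimates on the solution, and
  it applies without change to locally bounded measurable drifts and
  locally H\"older continuous diffusion coefficients.
\end{abstract}


\section{Introduction}
Fix a smooth bounded domain $G \subset \R^d$. This note concerns the
stochastic reaction-diffusion equation
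\begin{equation}
  \label{eq:0}
  du(t) + Au(t)\,dt = f(u(t))\,dt + \sigma(u(t))B\,dW(t),
  \qquad u(0)=u_0,
\end{equation}
in which $A$ is a second-order elliptic operator, $f$ and $\sigma$ are
real functions, $W$ is a cylindrical Wiener process on $L^2(G)$, and
the operator $B$ colours the noise in space (see \S\ref{sec:mild} for
the hypotheses). Marinelli and Quer-Sardanyons
\cite[theorem~4.1]{MQ} proved that $u(t,x)$ has a density when $f$ is
dissipative with polynomial growth, $\sigma$ is Lipschitz continuous
and bounded away from zero, $Q=BB^*$ preserves positivity, and the
noise is non-degenerate at $x$. The last condition involves the
standard deviation $\ell(\delta,x)$, at time $\delta$ and at the point
$x$, of the solution with $f=0$ and $\sigma=1$: it requires that
$\delta^\beta/\ell(\delta,x) \to 0$ as $\delta \to 0$, for some $\beta$
in a certain subinterval of $\mathopen]0,1\mathclose[$. Our purpose is
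to prove this theorem by elementary means. The same argument allows
any $\beta<1$, any locally bounded Borel function $f$, and any locally
H\"older continuous $\sigma$ without zeros.

The proof in \cite{MQ}, which is the only one we know of, first shows
that $u(t,x)$ is Malliavin differentiable. This is done by bounding the
derivatives of all Picard iterates in vector-valued $L^q$ spaces, with
the help of maximal inequalities in UMD spaces and of a theorem of
Pisier on analytic semigroups. A non-degeneracy estimate for the
derivative, the well-posedness theory of truncated equations, and the
Bouleau-Hirsch criterion then give the result. Malliavin calculus is
also the tool of the related works \cite{MNQ} on additive noise,
\cite{Ma} on estimates for the derivative, and \cite{ST} on equations
in the whole space. We do not differentiate the solution, and
accordingly we do not recover the differentiability results of
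\cite{MQ}.

We use instead an idea of Fournier and Printems \cite{FP}: if the
diffusion coefficient is frozen during a short final time interval,
one obtains a conditionally Gaussian random variable close to the
solution. They applied it, through the Fourier transform, to the heat
equation on an interval, among other models. Debussche and Romito
\cite{DR} replaced the Fourier transform by a smoothing lemma in Besov
spaces (see also \cite{DF}, and \cite{Ro} for local versions), and
Bally and Caramellino \cite{BC} recast the method in terms of
interpolation. Lemma~\ref{lm:crit} below is an elementary instance of
these criteria; we prove it directly, but claim no novelty for it. The
closest arguments to ours are those of Sanz-Sol\'e and S\"u\ss{}
\cite{SS1,SS2}, who treated spatially homogeneous equations on $\R^d$
with globally Lipschitz coefficients. Their results do not cover
\eqref{eq:0}, and, like the SPDE result of \cite{FP}, they rely on
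moment bounds and on mean-square H\"older estimates for the solution.

Three observations make the proof shorter than an adaptation of those
arguments would be, and they give the plan of the note. First, the
positivity of $Q$, which serves in \cite{MQ} to obtain a lower bound in
terms of $\ell$, also gives an upper bound in terms of $\ell$
(\S\ref{sec:mild}). The error can therefore be compared directly with
the Gaussian part. Second, if the solution is frozen along the flow of
the semigroup, the error is again a convolution over a short interval,
so that no H\"older estimate is needed. Third, the resulting argument
never uses that one is dealing with a solution: for bounded
coefficients, the second Picard iterate of an \emph{arbitrary} process
has a density (\S\ref{sec:bdd}). Since $u$ coincides with such an
iterate with probability close to one, the theorem follows without
solving any auxiliary equation (\S\ref{sec:rd}).


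\section{Mild solutions and their point values}
\label{sec:mild}
We fix the setting and prove the one estimate on stochastic
convolutions that will be needed. We write $L^q$ for $L^q(G)$, and
$\norm{\cdot}$, $\ip{\cdot}{\cdot}$ for the norm and scalar product of
$L^2$. The symbol $\lesssim$ denotes an inequality up to a
multiplicative constant. All stochastic integrals are ordinary
Hilbert-space It\^o integrals, as in \cite{DPZ}.

\subsection{Preliminaries}
The following hypotheses, all contained in those of
\cite[theorem~4.1]{MQ}, are in force throughout.
\begin{hyp}
  \label{hyp:A}
  $A$ is a second-order strongly elliptic operator with coefficients
  in $C^\infty(\overline{G})$ and Dirichlet boundary conditions. The
  semigroup $S$ generated by $-A$ is sub-Markovian, that is, positive
  and contractive in $L^\infty$. The initial datum $u_0$ belongs to
  $C(\overline{G})$.
\end{hyp}
\begin{hyp}
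  \label{hyp:B}
  $W$ is a cylindrical Wiener process on $L^2$ with respect to a
  complete filtration $(\cF_t)_{t \in [0,T]}$. The operator $B$ is
  $\gamma$-Radonifying from $L^2$ to $L^q$, where $q \geq 2$ and $q>d$,
  and $Q:=BB^*$ preserves positivity.
\end{hyp}

The $\gamma$-Radonifying property enters only through two consequences:
$B$ is bounded from $L^2$ to $L^q$, and it is Hilbert-Schmidt on $L^2$.
In particular $Q$ has a kernel $\Gamma \in L^2(G \times G)$, which is
non-negative because its integral over every product set is. Thus
\begin{equation}
  \label{eq:Gamma}
  \norm{B^*\psi}^2 = \int_G\!\int_G \Gamma(z,z')\psi(z)\psi(z')\,dz\,dz'
  \quad \text{for all } \psi \in L^2, \qquad \Gamma \geq 0.
\end{equation}

By classical elliptic theory (see, e.g., \cite[\S\S7.2--7.3]{Pazy}),
$S$ is analytic on $L^2$ and on $L^q$, the domain of $A^k$ in $L^2$
embeds in $W^{2k,2}(G)$, and the domain of $A$ in $L^q$ embeds in
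$W^{2,q}(G)$. The Sobolev embedding theorem and the Gagliardo-Nirenberg
inequality
$\norm{\phi}_{L^\infty} \lesssim
\norm{\phi}_{W^{2,q}}^{d/(2q)}\norm{\phi}_{L^q}^{1-d/(2q)}$ hence give
\begin{equation}
  \label{eq:S}
  S(s) \in \cL\bigl(L^2,C^1(\overline{G})\bigr), \qquad
  \norm{S(s)}_{\cL(L^q,L^\infty)} \lesssim s^{-d/(2q)},
  \qquad 0<s\leq T.
\end{equation}
By the first of these properties, the kernel $K_s^y=K_s(y,\cdot) \in L^2$
of the semigroup is defined at every $y \in G$ by
$[S(s)\phi](y)=\ip{K_s^y}{\phi}$, and it is continuous in $y$ as an
element of $L^2$. It is non-negative by hypothesis~\ref{hyp:A}. By the
second property, for $g \in L^\infty$ and uniformly in $y$,
\begin{equation}
  \label{eq:K}
  \norm[\big]{B^*(K_s^y g)}
  = \sup_{\norm{e}\leq 1} \abs[\big]{[S(s)(gBe)](y)}
  \lesssim s^{-d/(2q)} \norm{g}_{L^\infty}.
\end{equation}
Taking $g=1$, we get, again uniformly in $y$,
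\begin{equation}
  \label{eq:ell}
  \ell(\delta,y) := \biggl( \int_0^\delta \norm{B^*K_s^y}^2\,ds
  \biggr)^{1/2} \lesssim \delta^a, \qquad
  a := \frac12 - \frac{d}{2q} > 0.
\end{equation}
The quantity $\ell(\delta,y)$ is denoted by
$\norm{K(y,\cdot)}_{H(0,\delta)}$ in \cite{MQ}.

By a \emph{process} we mean a predictable $L^2$-valued process,
identified with a jointly measurable random field. The Picard map of
\eqref{eq:0} is
\[
  \Phi(w)(s) := S(s)u_0 + \int_0^s S(s-\tau)f(w(\tau))\,d\tau
  + \int_0^s S(s-\tau)\sigma(w(\tau))B\,dW(\tau).
\]
A \emph{mild solution} is a process $u$, with trajectories almost
surely bounded on $[0,T] \times G$ and continuous in space, such that
$u(s)=\Phi(u)(s)$ almost surely for each $s$. The solution considered
in \cite{MQ}, which is obtained there from \cite{KvN}, is of this kind.
As in the statement of \cite[theorem~4.1]{MQ}, we take the solution as
given.

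\subsection{Stochastic convolutions as random fields}
For $0 \leq r<s \leq T$, $y \in G$, and a process $g$ that is bounded on
$\Omega \times [r,s] \times G$, set
\[
  J_{r,s}(g,y) := \int_r^s
  \ip[\big]{B^*(K^y_{s-\tau}\,g(\tau))}{dW(\tau)}.
\]
This real-valued integral exists by \eqref{eq:K}, since $q>d$.
\begin{lemma}
  \label{lm:J}
  The following statements hold.
  \begin{itemize}
  \item[\emph{(a)}] The field $y \mapsto J_{r,s}(g,y)$ is continuous in
    mean square and is a representative of the $L^2$-valued random
    variable $\int_r^s S(s-\tau)g(\tau)B\,dW(\tau)$.
  \item[\emph{(b)}] If $\norm{g(\tau,z)}_{L^2(\Omega)} \leq N$ for
    almost all $(\tau,z)$, then
    $\norm{J_{r,s}(g,y)}_{L^2(\Omega)} \leq N\ell(s-r,y)$.
  \item[\emph{(c)}] If $g$ is $\cF_r$-measurable, and $g \geq c$ or
    $g \leq -c$ for a constant $c>0$, then, conditionally on $\cF_r$,
    $J_{r,s}(g,y)$ is Gaussian with variance at least
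    $c^2\ell(s-r,y)^2$.
  \end{itemize}
\end{lemma}
\begin{proof}
  (a) Continuity follows from the It\^o isometry and the continuity of
  $y \mapsto K^y_{s-\tau}$, by dominated convergence with the bound
  \eqref{eq:K}. For $\phi \in L^2$ one has
  $\int_G \phi(y)K^y_{s-\tau}\,dy = S(s-\tau)^*\phi$. The stochastic
  Fubini theorem, which applies by \eqref{eq:K}, then gives
  \[
    \int_G \phi(y) J_{r,s}(g,y)\,dy
    = \int_r^s \ip[\big]{B^*(g(\tau)S(s-\tau)^*\phi)}{dW(\tau)}
    = \ip[\Big]{\phi}{\int_r^s S(s-\tau)g(\tau)B\,dW(\tau)}.
  \]

  (b), (c) By \eqref{eq:Gamma}, the squared norm of the integrand in
  $L^2(r,s;L^2)$ is
  \[
    V = \int_r^s\!\!\int_G\!\int_G g(\tau,z)g(\tau,z')\;
    \Gamma(z,z')K^y_{s-\tau}(z)K^y_{s-\tau}(z')\,dz\,dz'\,d\tau.
  \]
  This is the integral of $g(\tau,z)g(\tau,z')$ against a deterministic
  positive measure of total mass $\ell(s-r,y)^2$. In case (b), the It\^o
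  isometry and the Cauchy-Schwarz inequality give
  $\E J_{r,s}(g,y)^2 = \E V \leq N^2\ell(s-r,y)^2$. In case (c), the
  integrand is $\cF_r$-measurable and the increments of $W$ after $r$
  are independent of $\cF_r$. Hence the integral is conditionally
  Gaussian with variance $V \geq c^2\ell(s-r,y)^2$.
\end{proof}

\begin{rmk}
  \label{rmk:pt}
  If two fields on $G$ are continuous in probability and agree almost
  everywhere on $\Lambda \times G$, for an event $\Lambda$, then they
  agree almost surely on $\Lambda$ at a dense set of points, and
  therefore at \emph{every} point. Point values of an $L^2$-valued
  random variable will always be those of a representative that is
  continuous in probability; they are thus unambiguous.
\end{rmk}


\section{Equations with bounded coefficients}
\label{sec:bdd}
In this section $f$ is a bounded Borel function, and $\sigma$ is
bounded, H\"older continuous with exponent $\theta \in \mathopen]0,1]$,
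and such that $\abs{\sigma} \geq c>0$. In particular, $\sigma$ has
constant sign. For any process $w$, $\Phi(w)$ is then adapted and
mean-square continuous in $L^2$, so it has a predictable version, and
$\Phi$ can be iterated. We shall prove that two iterations produce a
density.

\begin{prop}
  \label{prop:two}
  Let $(t,x) \in \mathopen]0,T] \times G$, and suppose that there is
  $\beta \in \mathopen]0,1\mathclose[$ such that
  \begin{equation}
    \label{eq:nd}
    \ell(\delta,x) \geq \delta^\beta
    \qquad \text{for all sufficiently small } \delta>0.
  \end{equation}
  Then, for every process $w$, the law of $\Phi(\Phi(w))(t,x)$ is
  absolutely continuous.
\end{prop}

The density will come from the following criterion
(cf.~\cite{BC,DF,DR}).
\begin{lemma}
  \label{lm:crit}
  Let $X$ be a real random variable and $\kappa>0$. Suppose that for
  every sufficiently small $\eps>0$ there is a random variable $Y_\eps$
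  which, conditionally on some $\sigma$-algebra, is Gaussian with
  variance at least $\eps^2$, and that
  $\E\abs{X-Y_\eps} \lesssim \eps^{1+2\kappa}$. Then the law of $X$ is
  absolutely continuous.
\end{lemma}
\begin{proof}
  Let $\norm{\cdot}_1$ be the norm of $L^1(\R)$. For a random variable
  $Z$ and $h>0$, the function $\rho^Z_h := h^{-1}\E 1_{[Z,Z+h]}$ is the
  density of $Z+hU$, where $U$ is uniform on $[0,1]$ and independent of
  $Z$. Writing $Y=Y_\eps$, we have
  \[
    \norm[\big]{\rho^X_h-\rho^Y_h}_1
    \leq \frac1h \E\norm[\big]{1_{[X,X+h]}-1_{[Y,Y+h]}}_1
    \leq \frac2h \E\abs{X-Y}.
  \]
  The law of $Y$ has a density $\rho$ which is a mixture of Gaussian
  densities $\varphi$, each with
  $\norm{\varphi'}_1 = 2\max\varphi \leq 1/\eps$. Hence
  $\norm{\rho(\cdot-b)-\rho}_1 \leq b/\eps$ for $b \geq 0$, and averaging
  over $b \in [0,h]$ gives $\norm{\rho^Y_h-\rho}_1 \leq h/\eps$.
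  Therefore
  \[
    \norm[\big]{\rho^X_h-\rho}_1 \lesssim
    \frac{\eps^{1+2\kappa}}{h} + \frac{h}{\eps}.
  \]
  Given a small $h$, define $\eps$ by $h=\eps^{1+\kappa}$, and use this
  bound for $h$ and for $h/2$, with the same $\eps$:
  \[
    \norm[\big]{\rho^X_h-\rho^X_{h/2}}_1 \lesssim \eps^\kappa
    = h^{\kappa/(1+\kappa)}.
  \]
  The right-hand side is summable along $h=2^{-k}$, so $\rho^X_{2^{-k}}$
  converges in $L^1(\R)$. As $X+2^{-k}U \to X$, the limit is a density
  of $X$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:two}]
  By the semigroup property and lemma~\ref{lm:J}(a), for any process
  $w$ and $0 \leq r<s \leq T$,
  \begin{equation}
    \label{eq:restart}
    \Phi(w)(s,y) = \bigl[S(s-r)\Phi(w)(r)\bigr](y)
    + \int_r^s \bigl[S(s-\tau)f(w(\tau))\bigr](y)\,d\tau
    + J_{r,s}(\sigma(w),y).
  \end{equation}
  The integrand in the middle term is continuous in $y$ and bounded by
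  $\sup\abs{f}$. Thus the right-hand side is continuous in probability
  in $y$, and \eqref{eq:restart} holds at every point, in the sense of
  remark~\ref{rmk:pt}.

  Set $v:=\Phi(w)$ and $X:=\Phi(v)(t,x)$. For $0<\delta<t \wedge 1$, put
  $r:=t-\delta$, $\ell:=\ell(\delta,x)$, and
  \[
    \bar{v}(s) := S(s-r)v(r) \quad (r \leq s \leq t), \qquad
    Y := \bigl[S(\delta)\Phi(v)(r)\bigr](x) + J_{r,t}(\sigma(\bar{v}),x).
  \]

  \smallskip

  \noindent\textsc{Step 1.} The process $\bar{v}$ and the first term of
  $Y$ are $\cF_r$-measurable. By lemma~\ref{lm:J}(c), conditionally on
  $\cF_r$, $Y$ is Gaussian with variance at least $c^2\ell^2$.

  \smallskip

  \noindent\textsc{Step 2.} The difference $v(s,y)-\bar{v}(s,y)$ is the
  sum of the last two terms of \eqref{eq:restart}. Since $f$ and
  $\sigma$ are bounded, lemma~\ref{lm:J}(b) and \eqref{eq:ell} give
  \[
    \norm[\big]{v(s,y)-\bar{v}(s,y)}_{L^2(\Omega)}
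    \lesssim \delta + \delta^a \lesssim \delta^a,
  \]
  uniformly in $(s,y) \in \mathopen]r,t] \times G$. By the H\"older
  continuity of $\sigma$ and Jensen's inequality,
  \[
    \norm[\big]{\sigma(v(s,y))-\sigma(\bar{v}(s,y))}_{L^2(\Omega)}
    \lesssim \delta^{a\theta}.
  \]
  Now \eqref{eq:restart}, with $(v,t,x)$ in place of $(w,s,y)$, shows
  that
  \[
    X-Y = \int_r^t \bigl[S(t-\tau)f(v(\tau))\bigr](x)\,d\tau
    + J_{r,t}\bigl(\sigma(v)-\sigma(\bar{v}),x\bigr),
  \]
  and a second application of lemma~\ref{lm:J}(b) yields
  $\E\abs{X-Y} \lesssim \delta + \delta^{a\theta}\ell$.

  \smallskip

  \noindent\textsc{Step 3.} For small $\delta$ one has $\ell \leq 1$
  and, by \eqref{eq:nd}, $\delta \leq \ell^{1/\beta}$. Hence
  \[
    \E\abs{X-Y} \lesssim \ell^{1/\beta} + \ell^{1+a\theta/\beta}
    \lesssim \ell^{1+2\kappa}, \qquad
    2\kappa := \frac{\min\{1-\beta,\,a\theta\}}{\beta} > 0.
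  \]
  The function $\delta \mapsto \ell(\delta,x)$ is continuous, strictly
  positive, and tends to zero with $\delta$, so $\eps:=c\,\ell(\delta,x)$
  takes all sufficiently small positive values. Lemma~\ref{lm:crit}
  completes the proof.
\end{proof}

\begin{example}
  Suppose that $\Gamma \geq \gamma_0>0$ on $O \times O$, for an open
  neighbourhood $O \subset G$ of $x$. Take $\chi \in C_c^\infty(O)$ with
  $0 \leq \chi \leq 1$ and $\chi(x)=1$. By \eqref{eq:Gamma},
  $\norm{B^*K^x_s}^2 \geq \gamma_0\,[S(s)\chi](x)^2$. The right-hand side
  tends to $\gamma_0$ as $s \to 0$, because $S(s)\chi \to \chi$ in
  $W^{2,q}(G)$. Thus $\ell(\delta,x) \gtrsim \delta^{1/2}$ for small
  $\delta$, and \eqref{eq:nd} holds for every
  $\beta \in \mathopen]1/2,1\mathclose[$.
\end{example}


\section{Reaction-diffusion equations}
\label{sec:rd}
It remains to remove the boundedness of the coefficients. We truncate
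them, as is done for the drift in \cite[\S4]{MQ}. Since
proposition~\ref{prop:two} holds for an arbitrary process, there is no
need to solve the truncated equation: it is enough to apply its Picard
map twice to $u$ itself.

\begin{thm}
  \label{thm:main}
  Assume hypotheses \ref{hyp:A} and \ref{hyp:B}. Let $f$ be a locally
  bounded Borel function, let $\sigma$ be locally H\"older continuous
  and nowhere zero, and let $u$ be a mild solution to \eqref{eq:0}. If
  $(t,x) \in \mathopen]0,T] \times G$ and \eqref{eq:nd} holds for some
  $\beta \in \mathopen]0,1\mathclose[$, then the law of $u(t,x)$ is
  absolutely continuous with respect to Lebesgue measure.
\end{thm}
\begin{proof}
  Let $\pi_n$ be the projection of $\R$ onto $[-n,n]$. The functions
  $f_n:=f \circ \pi_n$ and $\sigma_n:=\sigma \circ \pi_n$ satisfy the
  assumptions of \S\ref{sec:bdd}; let $\Phi_n$ be their Picard map. The
  events
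  \[
    \Omega_n := \bigl\{ \norm{u}_{L^\infty([0,T] \times G)} \leq n \bigr\}
  \]
  have probability tending to one.

  Suppose that a process $w$ agrees with $u$ almost everywhere on
  $\Omega_n \times [0,T] \times G$. Then $f_n(w)=f(u)$ and
  $\sigma_n(w)=\sigma(u)$ almost everywhere on that set, so that, for
  every $s$,
  \[
    \Phi_n(w)(s) = \Phi(u)(s) = u(s)
    \qquad \text{almost surely on } \Omega_n.
  \]
  Here we have used that the It\^o integral is local: a continuous local
  martingale starting from zero vanishes almost surely on the event
  where its quadratic variation vanishes
  \cite[proposition~IV.1.13]{RY}.

  Apply this observation to $w=u$, and then to $w=\Phi_n(u)$. By
  remark~\ref{rmk:pt}, the random variable
  $X_n:=\Phi_n(\Phi_n(u))(t,x)$ equals $u(t,x)$ almost surely on
  $\Omega_n$. By proposition~\ref{prop:two}, it has a density. Hence,
  for every Borel set $E \subset \R$ of Lebesgue measure zero,
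  \[
    \P\bigl(u(t,x) \in E\bigr) \leq \P(X_n \in E) + \P(\Omega_n^c)
    = \P(\Omega_n^c) \longrightarrow 0. \qedhere
  \]
\end{proof}

The main theorem of \cite{MQ} is a special case. We state it together
with the extensions indicated in the remarks of that paper.
\begin{coroll}[{\cite[theorem~4.1]{MQ}}]
  Assume hypotheses \ref{hyp:A} and \ref{hyp:B}, and let $p>2$ satisfy
  $d/(2q)<1/2-1/p$. Let $f$ be an odd polynomial with negative leading
  coefficient or, more generally, a locally Lipschitz, polynomially
  bounded, quasi-monotone function. Let $\sigma$ be locally Lipschitz
  with linear growth and $\abs{\sigma} \geq c>0$, and let
  $u \in L^p(\Omega;C([0,T];C(\overline{G})))$ be the mild solution to
  \eqref{eq:0}. Fix $(t,x) \in \mathopen]0,T] \times G$,
  $\alpha \in \mathopen]0,1/2\mathclose[$, and
  $\eta \in \mathopen]d/(2q),\alpha-1/p\mathclose[$. If
  \[
    \lim_{\delta \to 0}
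    \frac{\delta^\beta}{\norm{K(x,\cdot)}_{H(0,\delta)}} = 0
  \]
  for some $\beta \in \mathopen]0,1-\alpha-\eta]$, then the law of
  $u(t,x)$ is absolutely continuous.
\end{coroll}
\begin{proof}
  One has $\beta<1$ and $\norm{K(x,\cdot)}_{H(0,\delta)}=\ell(\delta,x)$,
  so \eqref{eq:nd} holds and theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
  The monotonicity and growth conditions in the corollary serve only to
  ensure that the solution exists and is unique. The proof of
  theorem~\ref{thm:main} uses nothing about the $C_0$-semigroup $S$
  beyond \eqref{eq:S} and the sub-Markov property. In particular, it
  does not need the assumption of \cite{MQ} that $S$ be self-adjoint and
  Markovian, nor that the filtration be generated by $W$.
\end{rmk}


\begin{thebibliography}{99}
\setlength{\itemsep}{-1pt}

\bibitem{BC} V.~Bally and L.~Caramellino, \emph{Convergence and
    regularity of probability laws by using an interpolation method},
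  Ann. Probab. \textbf{45} (2017), 1110--1159.

\bibitem{DPZ} G.~Da~Prato and J.~Zabczyk, \emph{Stochastic equations in
    infinite dimensions}, second ed., Cambridge University Press, 2014.

\bibitem{DF} A.~Debussche and N.~Fournier, \emph{Existence of densities
    for stable-like driven SDE's with H\"older continuous
    coefficients}, J. Funct. Anal. \textbf{264} (2013), 1757--1778.

\bibitem{DR} A.~Debussche and M.~Romito, \emph{Existence of densities
    for the 3D Navier-Stokes equations driven by Gaussian noise},
  Probab. Theory Related Fields \textbf{158} (2014), 575--596.

\bibitem{FP} N.~Fournier and J.~Printems, \emph{Absolute continuity for
    some one-dimensional processes}, Bernoulli \textbf{16} (2010),
  343--360.

\bibitem{KvN} M.~Kunze and J.~van Neerven, \emph{Continuous dependence
    on the coefficients and global existence for stochastic reaction
    diffusion equations}, J. Differential Equations \textbf{253}
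  (2012), 1036--1068.

\bibitem{Ma} C.~Marinelli, \emph{On pointwise Malliavin
    differentiability of solutions to semilinear parabolic SPDEs},
  arXiv:2201.00053.

\bibitem{MNQ} C.~Marinelli, E.~Nualart, and L.~Quer-Sardanyons,
  \emph{Existence and regularity of the density for solutions to
    semilinear dissipative parabolic SPDEs}, Potential Anal.
  \textbf{39} (2013), 287--311.

\bibitem{MQ} C.~Marinelli and L.~Quer-Sardanyons, \emph{Absolute
    continuity of solutions to reaction-diffusion equations with
    multiplicative noise}, Potential Anal. \textbf{57} (2022).
  Numbering refers to the May 2019 version, arXiv:1905.08739.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of linear operators and
    applications to partial differential equations}, Springer, 1983.

\bibitem{RY} D.~Revuz and M.~Yor, \emph{Continuous martingales and
    Brownian motion}, third ed., Springer, 1999.

\bibitem{Ro} M.~Romito, \emph{A simple method for the existence of a
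    density for stochastic evolutions with rough coefficients},
  Electron. J. Probab. \textbf{23} (2018); arXiv:1707.05042.

\bibitem{ST} M.~Salins and S.~Tindel, \emph{Regularity of the law of
    solutions to the stochastic heat equation with non-Lipschitz
    reaction term}, Stochastic Process. Appl. \textbf{168} (2024),
  104263.

\bibitem{SS1} M.~Sanz-Sol\'e and A.~S\"u\ss, \emph{Absolute continuity
    for SPDEs with irregular fundamental solution}, Electron. Commun.
  Probab. \textbf{20} (2015); arXiv:1409.8031.

\bibitem{SS2} M.~Sanz-Sol\'e and A.~S\"u\ss, \emph{Non elliptic SPDEs
    and ambit fields: existence of densities}, arXiv:1502.02386.

\end{thebibliography}

\end{document}
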